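\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\One}{\mathbf 1}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clash}{clash}

\title{Non-Additive Discrepancy:\\ Coverage Functions Beyond the Rounding Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avila, Rohwedder and Wennmann [ESA'26] showed how to compute a $k$-coloring of discrepancy $\tilde O(t^{3/2}\sqrt k)$ for coverage functions in which each of $n$ items covers at most $t$ elements in total. They asked whether the gap to the lower bound of $t$ can be narrowed, and whether a weaker notion of sparsity suffices.

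We prove that the exponent $3/2$ is unavoidable for every algorithm that, like theirs, preserves the values of the uniform fractional coloring. We then pass this barrier with a polynomial-time algorithm of discrepancy $\tilde O(t^{5/4})$ for any number of colors. For weighted $1$-Lipschitz coverage functions in which each item merely influences at most $t$ functions, it achieves $\tilde O(t+t^{3/7}n^{1/7})$. For $t\ll\sqrt n$, this also improves on the non-constructive bound $\tilde O((tn)^{1/3})$ of Hollender, Manurangsi, Meka and Suksompong [ITCS'26]. The main new ingredient is a rapidly mixing Markov chain that finds a balanced coloring with few fractional items, a task previously solved by topology.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly indivisible objects can be split when many criteria must be respected at once. In its classical form, the objects are the vertices of a hypergraph, and every hyperedge should receive about equally many vertices of each of two colors. Spencer~\cite{Spencer} showed that an imbalance of $O(\sqrt m)$ is always possible for $m$ hyperedges. Beck and Fiala~\cite{BF} proved a bound of $O(t)$ when all degrees are at most $t$.

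The algorithmic side of this theory is by now well developed. Spencer's theorem and Banaszczyk's bound~\cite{Ban} were made constructive in~\cite{Bansal,BDGL}. After progress by Bansal and Jiang~\cite{BJ}, Guo, Fang and Lu recently proved the Koml\'os and Beck-Fiala conjectures and gave a polynomial-time algorithm~\cite{GFL} (see also~\cite{KL}).

All of these results concern additive criteria. In fair division, the value of a bundle is often not the sum of the values of its items. This led Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} and Dupr\'e la Tour and Fujii~\cite{DF} to the following notion.

\begin{definition}
For a family $\F=\{f_1,\dots,f_m:2^{[n]}\to\R\}$ and a $k$-coloring $\chi:[n]\to[k]$, let
\[
\disc(\F,\chi)=\max_{i\in[m]}\ \max_{\ell,\ell'\in[k]}\big|f_i(\chi^{-1}(\ell))-f_i(\chi^{-1}(\ell'))\big|.
\]
\end{definition}

For $1$-Lipschitz functions and prime powers $k$, discrepancy $O(\sqrt{m\log(mk)})$ can be attained~\cite{DF}. If each item influences at most $t$ functions, then~\cite{HMMS} obtains $O((tn\log(tn))^{1/3})$ for two colors. Both proofs use a necklace splitting theorem to find a balanced fractional coloring with few fractional items, and neither gives an efficient algorithm. Avila, Rohwedder and Wennmann obtained such an algorithm for coverage functions.

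\begin{theorem}[\cite{ARW}]\label{thm:arw}
Suppose that each item covers at most $t$ elements across a family of coverage functions. A randomized polynomial-time algorithm finds, with high probability, a $k$-coloring of discrepancy $O(\sqrt{t^3k}\,\log(nkt))$.
\end{theorem}

A single item covering $t$ elements shows that no bound below $t$ is possible. Two of the questions raised in~\cite{ARW} are:
\begin{itemize}
\item Can the factor $\sqrt{tk}$ between the two bounds be reduced?
\item What is possible for coverage functions under the weaker sparsity notion of~\cite{HMMS}?
\end{itemize}
We make polynomial progress on both and show that this cannot be done by rounding the uniform fractional coloring.

\subsection{Sparse Coverage Functions}

We allow weights and describe each element by the set of items that cover it.

\begin{definition}[Weighted Coverage Family]
Let $\Ss$ be a collection of distinct non-empty subsets of $[n]$, and let $w_{iS}\ge0$ for $i\in[m]$ and $S\in\Ss$. The associated \emph{weighted coverage family} consists of the functions
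\[
f_i(T)=\sum_{S\in\Ss}w_{iS}\min\{|S\cap T|,1\}.
\]
With $a_{ij}=f_i(\{j\})$, its parameters are
\[
t\ge\max_j\sum_i a_{ij},\qquad \alpha=\max_j\Big(\sum_i a_{ij}^2\Big)^{1/2},\qquad L=\max_{i,j}a_{ij},\qquad W=\max_i f_i([n]),
\]
and the \emph{frequency} $d=\max_j|\{S\in\Ss:j\in S\}|$.
\end{definition}

The functions are $L$-Lipschitz, and we have $L\le\alpha\le\sqrt{tL}\le t$ and $W\le nL$. We discard zero functions and sets whose weights all vanish. Let $N$ be the larger of $nmk|\Ss|$ and a sufficiently large absolute constant. Two special cases are of particular interest.
\begin{itemize}
\item The family is \emph{$t$-sparse} if all weights are integers. This is the setting of Theorem~\ref{thm:arw}. It includes the additive Beck-Fiala setting, partition matroid ranks and edge coverage. Here $d\le t$ and $\log N=O(\log(nkt))$.
\item The family is \emph{weakly $t$-sparse} if $L\le1$ and each item $j$ has $a_{ij}>0$ for at most $t$ indices $i$. This is the notion of~\cite{HMMS}. Here $\alpha\le\sqrt t$ and $W\le n$, but $d$ is unbounded, so Theorem~\ref{thm:arw} does not apply.
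\end{itemize}

\subsection{Our Contribution}

\paragraph*{Main Result}
A single algorithm handles all weighted coverage families and all $k\ge2$.

\begin{theorem}\label{thm:main}
Given a weighted coverage family $\F$, we can compute in time polynomial in $N$ a $k$-coloring $\chi$ such that with high probability
\[
\disc(\F,\chi)=O\Big(t\log^3N+\min\big\{\alpha\,d^{1/4}\log N,\ \alpha^{6/7}W^{1/7}\log^2N\big\}\Big).
\]
\end{theorem}

Substituting the parameters of the two special cases gives the following.

\begin{corollary}\label{cor:main}
The coloring of Theorem~\ref{thm:main} has discrepancy
\begin{enumerate}
\item[(a)] $O\big(t^{3/4}\sqrt L\,\log(nkt)+t\log^3(nkt)\big)\le\tilde O(t^{5/4})$ if $\F$ is $t$-sparse, and
\item[(b)] $O\big(t^{3/7}n^{1/7}\log^2N+t\log^3N\big)$ if $\F$ is weakly $t$-sparse.
\end{enumerate}
\end{corollary}

Up to logarithmic factors, part~(a) reduces the gap from $\sqrt{tk}$ to $t^{1/4}$, and it matches the bound of Beck and Fiala whenever $L\le\sqrt t$. For constant $t$, part~(b) lowers the exponent of $n$ from $1/3$ in~\cite{HMMS} to $1/7$ on coverage functions, and does so constructively.

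The proof of Theorem~\ref{thm:arw} keeps every color close to its value under the uniform fractional coloring. This is also the guarantee of the classical Beck-Fiala argument. Our second result shows that no guarantee of this kind can yield Corollary~\ref{cor:main}, regardless of running time. Let $\bar f_i$ denote the mean of $f_i$ over a uniformly random subset of $[n]$.

\begin{theorem}[Rounding Barrier]\label{thm:barrier}
\leavevmode
\begin{enumerate}
\item[(a)] For infinitely many $t$, there is a $t$-sparse family with $\max_i|f_i(T)-\bar f_i|=\Omega(t^{3/2})$ for every $T\subseteq[n]$.
\item[(b)] For infinitely many $n$, there is a weakly $3$-sparse family with $\max_i|f_i(T)-\bar f_i|=\Omega(n^{1/3})$ for every $T\subseteq[n]$.
\end{enumerate}
\end{theorem}

\paragraph*{Technical Overview}
The barrier has a simple cause. Balancing an additive function forces negative correlations between items, and these shift the values of the non-additive functions. A shift is harmless if it is the same for all colors. An algorithm should therefore let the common value of the colors move freely.

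In Section~\ref{sec:frac}, we achieve this by sampling from a Gibbs distribution that penalizes only differences between colors. The distribution is symmetric in the colors, so these differences are centered. The difficulty is to show that they are concentrated and that sampling is efficient. A function may depend on all items, so the interaction between items is far too strong for Dobrushin-type conditions. What we use is that the penalty is almost convex. To exploit convexity on a discrete space, we let an item change its color in many tiny steps, while it spends only a $\theta$-fraction of the time between two colors. A single item then mixes at rate $\Omega(\theta)$, and a penalty of width $\sigma$ lowers this rate by only about $\alpha^2/\sigma^2$. This gives a fractional coloring of discrepancy $\tilde O(t+\alpha/\sqrt\theta)$ in which about a $\theta$-fraction of the items is fractional.

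In Section~\ref{sec:round}, we round these items in batches on which the functions are linear or nearly so. As the fractional items are sparse, $\tilde O(\theta d+1)$ batches suffice for exact linearity, at a cost of $\tilde O(\alpha\sqrt{\theta d+1})$. The two errors meet at $\theta\approx d^{-1/2}$.

Several ingredients come from earlier work. The plan of first reducing the number of fractional items is that of~\cite{HMMS,DF}. Rounding in conflict-free batches and the treatment of big sets follow~\cite{ARW}. Our analysis of the Markov chain starts from the discrete Bochner identity of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}; see~\cite{GJMPPS} for a recent application. For additive instances, Guo, Spielman and Zhang~\cite{GSZ} obtain balanced signs by sampling from an Ising model.

\subsection{Future Directions}

We do not close the gap. A factor of $t^{1/4}$ remains for $t$-sparse families, and the bound for weakly sparse families still grows polynomially with $n$. Both losses stem from the requirement $\sigma\gtrsim\alpha/\sqrt\theta$ in Lemma~\ref{lem:bochner}. If that lemma held with $\sigma=\tilde O(t)$ for every inverse-polynomial $\theta$, our proof would give $\tilde O(t)$ in both settings.

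We also do not remove the logarithmic factors, and for small $t$ and $k$ those in Theorem~\ref{thm:arw} are smaller than ours. Finally, the running time is a polynomial of high degree that we have not optimized.

\section{Preliminaries}

A \emph{fractional $k$-coloring} is a matrix $Y\in[0,1]^{n\times k}$ whose rows sum to one. We write $Y_j$ for the row of item $j$ and $Y_\ell$ for the column of color $\ell$, and we regard colorings as integral matrices. Item $j$ is \emph{active} in color $\ell$ if $0<Y_{j\ell}<1$. ``With high probability'' means with probability $1-O(N^{-3})$. Algorithms use exact real arithmetic.

\subsection{Small Sets and the Multilinear Extension}

Let $s=16k\ln N$. A set $S\in\Ss$ is \emph{small} if $|S|\le s$ and \emph{big} otherwise. Big sets will contain all colors, so we work with the multilinear extension of the remaining part,
\[
F_i(y)=\sum_{S\text{ small}}w_{iS}\Big(1-\prod_{j\in S}(1-y_j)\Big),\qquad y\in[0,1]^n.
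\]
We have $\partial_j\partial_jF_i=0$, and every partial derivative of $F_i$ that involves item $j$ is at most $a_{ij}$ in absolute value. For $j\ne j'$, let $h_{ijj'}$ be the sum of $w_{iS}$ over the small sets containing both items. Then
\begin{equation}\label{eq:h}
|\partial_j\partial_{j'}F_i|\le h_{ijj'}\le a_{ij},\qquad \sum_{j'\ne j}h_{ijj'}\le s\,a_{ij},\qquad \sum_{j<j'}h_{ijj'}\le s^2W.
\end{equation}

\subsection{Concentration Bounds}

Linear functions are rounded with the Gram-Schmidt walk.

\begin{lemma}[\cite{BDGL}]\label{lem:gs}
Given vectors $v_1,\dots,v_r$ of Euclidean norm at most $1$ and $z\in[-1,1]^r$, a randomized polynomial-time algorithm outputs $z'\in\{-1,1\}^r$ such that $\E\exp\big(\langle x,\sum_j(z'_j-z_j)v_j\rangle\big)\le\exp(20\|x\|_2^2)$ for every vector $x$.
\end{lemma}

We also need a standard form of the Chernoff bound, whose proof is recalled in Appendix~\ref{sec:app}.

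\begin{lemma}\label{lem:chernoff}
Let $\xi_1,\dots,\xi_r\in[0,b]$ be adapted to a filtration, and let $\bar\xi_j$ be the expectation of $\xi_j$ given the first $j-1$ steps. Then $\sum_j\xi_j\le2\sum_j\bar\xi_j+4b\ln N$ with probability at least $1-N^{-4}$.
\end{lemma}

\section{The Rounding Barrier}

One construction proves both parts of Theorem~\ref{thm:barrier}.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Fix an integer $D\ge1$ and let $K=16D^2$. Take $17D$ disjoint blocks of $K$ items each, so that $n=272D^3$. The family consists of $T\mapsto|T\cap B|$ for every block $B$, of $T\mapsto|T|$, and of
\[
f(T)=\frac1K\sum_B\big|\{\text{pairs of items in $B$ that meet $T$}\}\big|.
\]
It is weakly $3$-sparse. Suppose that for some $T$, all additive functions are within $D$ of their means. With $x_B=|T\cap B|-K/2$, this says $|x_B|\le D$ for all $B$ and $|\sum_Bx_B|\le D$. The set $T$ misses $\binom{K/2-x_B}{2}$ pairs of $B$, whereas a random set misses $\frac14\binom K2$ on average. Hence
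\[
f(T)-\bar f=\frac1K\sum_B\Big(\frac K8-\frac{x_B^2}2+\frac{(K-1)x_B}2\Big)\ge17D\Big(\frac18-\frac1{32}\Big)-\frac D2>D.
\]
Thus every $T$ deviates by more than $D$ on some function, which is~(b).

Multiplying all functions by $K$ makes the weights integral and gives a $3K$-sparse family. Every $T$ now deviates by more than $KD=K^{3/2}/4$, which is~(a).
\end{proof}

These instances have two-color discrepancy zero, since we may split each block in half.

\section{Computing a $k$-Coloring with Few Fractional Items}\label{sec:frac}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:frac}
For every $\theta\in[1/N,1/2]$, there is a distribution $\mu$ on fractional $k$-colorings, each of which splits every item among at most two colors, with the following properties.
\begin{enumerate}
\item[(i)] For all $j$ and $\ell$, conditioned on all other items, we have $Y_{j\ell}=1$ with probability at least $1/(4k)$, and $j$ is active in $\ell$ with probability at most $4\theta/k$.
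\item[(ii)] With high probability, for all $i,\ell,\ell'$,
\[
|F_i(Y_\ell)-F_i(Y_{\ell'})|=O\big(t\log^3N+\alpha\theta^{-1/2}\log N\big).
\]
\item[(iii)] We can sample from $\mu$ in polynomial time, up to total variation distance $N^{-3}$.
\end{enumerate}
\end{theorem}

We first define $\mu$, then prove an inequality for a Markov chain that is reversible for $\mu$, and finally deduce (ii) and (iii) from it.

\subsection{The Gibbs Distribution}

Let $M=N^8$ and $K=\binom k2$. Subdivide each of the $K$ edges of the simplex $\{y\in[0,1]^k:\sum_\ell y_\ell=1\}$ into a path of $M$ \emph{segments} of equal length. The result is a graph $H$ with $k$ \emph{corners} and $K(M-1)$ \emph{inner nodes}. Let $I_\ell$ be the set of inner nodes with a positive share of color $\ell$.

Define a distribution $\pi$ on the nodes of $H$ by giving mass $(1-\theta)/k$ to each corner and spreading mass $\theta$ evenly over the inner nodes. Then $\pi(I_\ell)=2\theta/k$. For a function $g$ on the nodes, let
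\[
\mathcal D(g)=\gamma\sum_{\text{segments }\{p,p'\}}(g(p)-g(p'))^2,\qquad\text{where }\gamma=\frac{\theta M^2}{K(M-1)}.
\]
The next lemma follows from the Cauchy-Schwarz inequality along the paths. Its proof is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:site}
For every $g$ and every color $\ell$,
\[
\Var_\pi(g)\le\frac2\theta\,\mathcal D(g)\qquad\text{and}\qquad\E_\pi[\One_{I_\ell}\,g^2]\le\frac{16\theta}k\,\E_\pi[g^2]+2\mathcal D(g).
\]
\end{lemma}

Next we define the penalty. Let
\[
R=\lceil30\ln N\rceil,\qquad\sigma=C_0\big(t\ln^2N+\alpha/\sqrt\theta\big),
\]
where $C_0$ is a large absolute constant. Until the end of the proof of Lemma~\ref{lem:bochner}, constants hidden by $O(\cdot)$ do not depend on $C_0$. Let $\rho:\R\to\R$ be given by $\rho(0)=\rho'(0)=0$ and $\rho''(x)=\min\{1,\max\{0,R+1-|x|\}\}$. Thus $\rho''=1$ on $[-R,R]$ and $|\rho'|\le R+1$ everywhere. For $Y\in[0,1]^{n\times k}$, set
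\[
G_{i\ell}(Y)=\frac1\sigma\Big(F_i(Y_\ell)-\frac1k\sum_{\ell'}F_i(Y_{\ell'})\Big),\qquad V(Y)=\sum_{i,\ell}\rho(G_{i\ell}(Y)).
\]
Our distribution is
\[
\mu(Y)\ \propto\ e^{-V(Y)}\prod_j\pi(Y_j),\qquad Y\in H^n.
\]
It is invariant under permutations of the colors. From now on, $\E$ and $\Var$ without a subscript refer to $\mu$ in this section. We record three facts about $V$.

\emph{Gradient.} Let $\lambda_{i\ell}=\sigma^{-1}\big(\rho'(G_{i\ell})-\frac1k\sum_{\ell'}\rho'(G_{i\ell'})\big)$. Then $\partial V/\partial Y_{j\ell}=\sum_i\lambda_{i\ell}\,\partial_jF_i(Y_\ell)$, and
\begin{equation}\label{eq:Lambda}
|\lambda_{i\ell}|\le\Lambda:=\frac{2(R+1)}\sigma,\qquad\Lambda t\le\frac{64}{C_0\ln N}.
\end{equation}
So relocating one item changes $V$ by at most $2\Lambda t\le1/2$. In particular, the conditional distribution of $Y_j$ given the other items has density in $[1/2,2]$ with respect to $\pi$. This proves Theorem~\ref{thm:frac}(i).

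\emph{Hessian.} For $Z\in\R^{n\times k}$, we have $\nabla^2V[Z,Z]=Q(Z)+P(Z)$, where
\[
Q(Z)=\sum_{i,\ell}\rho''(G_{i\ell})\langle\nabla G_{i\ell},Z\rangle^2,\qquad
P(Z)=\sum_{i,\ell}\lambda_{i\ell}\sum_{j\ne j'}\partial_j\partial_{j'}F_i(Y_\ell)\,Z_{j\ell}Z_{j'\ell}.
\]
The form $Q$ may be very large, but it is positive semidefinite. The form $P$ is indefinite, but its coefficients are small.

\emph{Smoothness.} Since $\sigma\ge t$, the partial derivatives of $G_{i\ell}$ of orders one to three are at most $1$ in absolute value. The second partial derivatives of $\rho(G_{i\ell})$ are therefore bounded by $R+2$ and are $(R+5)$-Lipschitz in the $\ell_1$-norm. Hence those of $V$ are bounded by $N^2$ and are $N^2$-Lipschitz.

\subsection{A Bochner Inequality}

A \emph{move} $u$ of item $j$ shifts $Y_j$ along one segment of $H$. It leads to $Y^u=Y+\delta_u$, where $\delta_u$ has two non-zero entries, $1/M$ and $-1/M$. We write $\ell\in u$ for the two colors concerned and $U_j$ for the set of moves of $j$ available at $Y$. For $\psi:H^n\to\R$, let $\nabla_u\psi=\psi(Y^u)-\psi(Y)$. The rate of $u\in U_j$ is
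\[
c_u=\frac{\gamma}{\pi(Y_j)}\,e^{-\nabla_uV/2}.
\]
Since $\mu(Y)c_u$ is symmetric in $Y$ and $Y^u$, the generators
\[
\LL_j\psi=\sum_{u\in U_j}c_u\nabla_u\psi,\qquad\LL=\sum_j\LL_j
\]
are reversible for $\mu$. At an inner node $\gamma/\pi=M^2$, and at a corner $(k-1)\gamma/\pi\le8\theta M\le4M$. Therefore
\begin{equation}\label{eq:rates}
\sum_{u\in U_j}c_u\le4M^2,\qquad\frac1{M^2}\sum_{u\in U_j:\,\ell\in u}c_u\le4\cdot\One[Y_j\in I_\ell]+\frac8M.
\end{equation}
For a given $\psi$, define
\[
\Gamma_j=\sum_{u\in U_j}c_u(\nabla_u\psi)^2,\qquad Z^{(j)}=\sum_{u\in U_j}c_u\nabla_u\psi\cdot\delta_u,\qquad Z=\sum_jZ^{(j)}.
\]
Let $\mathcal E=\sum_j\E\,\Gamma_j$. By reversibility, $\E\,\Gamma_j=2\E[-\psi\LL_j\psi]$. By \eqref{eq:rates} and Cauchy-Schwarz,
\begin{equation}\label{eq:cs}
\|Z^{(j)}\|_2^2\le8\Gamma_j,\qquad\Big(\sum_uc_u|\nabla_u\psi|\Big)^2\le4nM^2\sum_j\Gamma_j.
\end{equation}

The interaction of two items is described by the following instance of the identity of~\cite{BCDP}.

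\begin{lemma}\label{lem:square}
For $j\ne j'$, with sums over $u\in U_j$ and $v\in U_{j'}$, and with $\kappa_{uv}=\nabla_u\nabla_vV/4$,
\[
\E[\LL_j\psi\cdot\LL_{j'}\psi]=\frac14\E\sum_{u,v}c_uc_ve^{-\kappa_{uv}}(\nabla_u\nabla_v\psi)^2+\E\sum_{u,v}c_uc_v(1-e^{-\kappa_{uv}})\nabla_u\psi\,\nabla_v\psi.
\]
\end{lemma}

\begin{proof}
The triples $(Y,u,v)$ fall into groups of four, one triple for each corner of the square $Y,Y^u,Y^v,Y^{uv}$. The weight $\mu(Y)c_uc_ve^{-\kappa_{uv}}$ is proportional to
\[
\exp\Big(-\tfrac14\big(V(Y)+V(Y^u)+V(Y^v)+V(Y^{uv})\big)\Big)\prod_{r\ne j,j'}\pi(Y_r),
\]
so it is constant on each group. The sum of $\nabla_u\psi\nabla_v\psi$ over a group is
\[
\big(\nabla_u\psi(Y^v)-\nabla_u\psi(Y)\big)\big(\nabla_v\psi(Y^u)-\nabla_v\psi(Y)\big)=(\nabla_u\nabla_v\psi)^2.
\]
Splitting $1=e^{-\kappa_{uv}}+(1-e^{-\kappa_{uv}})$ in $\E\sum c_uc_v\nabla_u\psi\nabla_v\psi$ gives the claim.
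\end{proof}

We can now prove the central estimate.

\begin{lemma}\label{lem:bochner}
Every $\psi:H^n\to\R$ satisfies
\[
\E[(\LL\psi)^2]\ \ge\ \frac\theta{64}\,\mathcal E+\frac14\,\E[Q(Z)].
\]
\end{lemma}

\begin{proof}
We expand the square and bound the terms in four steps.

\emph{Step 1: Single items.} Fix all items except $j$. The conditional distribution of $Y_j$ has density in $[1/2,2]$ with respect to $\pi$, and $e^{-\nabla_uV/2}\ge1/2$. So a function $g$ of $Y_j$ has conditional variance at most $2\Var_\pi(g)$, and its Dirichlet form for $\LL_j$ is at least $\mathcal D(g)/4$. (This is the perturbation argument of~\cite{HS}.) By Lemma~\ref{lem:site}, $\LL_j$ has spectral gap at least $\theta/16$. Hence
\begin{equation}\label{eq:step1}
\sum_j\E[(\LL_j\psi)^2]\ge\frac\theta{16}\sum_j\E[-\psi\LL_j\psi]=\frac\theta{32}\,\mathcal E.
\end{equation}

\emph{Step 2: Pairs of items.} Let
\[
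B_{jj'}=\E\sum_{u\in U_j,\,v\in U_{j'}}c_uc_v(\nabla_u\nabla_v\psi)^2,\qquad B=\sum_{j\ne j'}B_{jj'}.
\]
By the smoothness of $V$, we have $|\kappa_{uv}|\le N^2/M^2$ and
\[
1-e^{-\kappa_{uv}}=\tfrac14\nabla^2V[\delta_u,\delta_v]+O(N^2/M^3).
\]
Sum Lemma~\ref{lem:square} over all ordered pairs $j\ne j'$. By \eqref{eq:cs}, the error terms contribute $O(N^3/M)\,\mathcal E$ in total. Since $P(Z^{(j)})=0$, we have
\[
\sum_{j\ne j'}\nabla^2V[Z^{(j)},Z^{(j')}]=Q(Z)-\sum_jQ(Z^{(j)})+P(Z).
\]
Using $e^{-\kappa_{uv}}\ge1/2$, we arrive at
\begin{equation}\label{eq:step2}
\sum_{j\ne j'}\E[\LL_j\psi\cdot\LL_{j'}\psi]\ge\frac B8+\frac14\E\Big[Q(Z)-\sum_jQ(Z^{(j)})-|P(Z)|\Big]-O(N^{-5})\,\mathcal E.
\end{equation}

\emph{Step 3: The diagonal of $Q$.} For fixed $i$ and $j$, the vector $(\sigma\langle\nabla G_{i\ell},Z^{(j)}\rangle)_\ell$ arises from $(\partial_jF_i(Y_\ell)Z_{j\ell})_\ell$ by subtracting its average. This does not increase the Euclidean norm. With $\rho''\le1$ and \eqref{eq:cs}, we get
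\begin{equation}\label{eq:step3}
Q(Z^{(j)})\le\frac1{\sigma^2}\sum_ia_{ij}^2\,\|Z^{(j)}\|_2^2\le\frac{8\alpha^2}{\sigma^2}\,\Gamma_j\le\frac{8\theta}{C_0^2}\,\Gamma_j.
\end{equation}

\emph{Step 4: The indefinite part.} Let $h_{jj'}=\sum_ih_{ijj'}$. By \eqref{eq:h}, we have $h_{jj'}\le t$ and $\sum_{j'}h_{jj'}\le ts$. Moreover,
\[
|Z_{j\ell}|\le\frac1M\sum_{u\in U_j:\,\ell\in u}c_u|\nabla_u\psi|.
\]
Insert this into $P(Z)$ and apply $|\nabla_u\psi\nabla_v\psi|\le\frac12((\nabla_u\psi)^2+(\nabla_v\psi)^2)$. The symmetry of $h_{jj'}$ and \eqref{eq:rates} give
\begin{equation}\label{eq:P}
|P(Z)|\le\Lambda\sum_{j\ne j'}h_{jj'}\sum_{u\in U_j}c_u(\nabla_u\psi)^2\sum_{\ell\in u}\Big(4\cdot\One[Y_{j'}\in I_\ell]+\frac8M\Big).
\end{equation}
The indicator is rarely non-zero, but $\nabla_u\psi$ might be large exactly when it is. We charge this possibility to $B$.

Fix $j\ne j'$, the positions of all items other than $j'$, a move $u\in U_j$ and a color $\ell\in u$. As a function of $p=Y_{j'}$, write $\mu(Y)c_u=\pi(p)\omega(p)$ and $g(p)=\nabla_u\psi$. The factor $\omega$ is proportional to $e^{-(V(Y)+V(Y^u))/2}$, so it varies by a factor of at most $2$. Also $\gamma\le2\pi(p)c_v$ for $v\in U_{j'}$, which implies $\mathcal D(g)\le\E_\pi\sum_vc_v(\nabla_vg)^2$. The second part of Lemma~\ref{lem:site} now yields
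\[
\E_\pi[\omega\One_{I_\ell}g^2]\le\frac{32\theta}k\,\E_\pi[\omega g^2]+4\,\E_\pi\Big[\omega\sum_{v\in U_{j'}}c_v(\nabla_vg)^2\Big].
\]
Summing over the fixed positions, the moves $u$ and the two colors of each move, we obtain
\[
\E\sum_{u\in U_j}c_u(\nabla_u\psi)^2\sum_{\ell\in u}\One[Y_{j'}\in I_\ell]\le\frac{64\theta}k\,\E\,\Gamma_j+8B_{jj'}.
\]
We substitute this into \eqref{eq:P} and use $1/M\le\theta/k$, $s/k=16\ln N$ and \eqref{eq:Lambda}:
\begin{equation}\label{eq:step4}
\E|P(Z)|\le272\,\Lambda t\,\frac{s\theta}k\,\mathcal E+32\,\Lambda t\,B=O(1/C_0)\,(\theta\mathcal E+B).
\end{equation}

Finally, add \eqref{eq:step1} and \eqref{eq:step2}, and insert \eqref{eq:step3} and \eqref{eq:step4}. Recall that $\theta\ge1/N$. If $C_0$ and $N$ exceed suitable absolute constants, the negative terms sum to at most $\theta\mathcal E/64+B/8$.
\end{proof}

\subsection{Concentration and Sampling}

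The term $Q(Z)$ in Lemma~\ref{lem:bochner} gives a variance bound that does not depend on how many items a function involves. It is a discrete version of the Brascamp-Lieb inequality~\cite{BL}, and we derive it by H\"ormander's duality argument~\cite{Hor}.

\begin{lemma}\label{lem:bl}
Let $\varphi:\R\to\R$ be differentiable. Suppose that $\varphi'$ vanishes outside $[-R,R]$, is bounded by $3/2$ in absolute value and is $6$-Lipschitz. Then for all $i$ and $\ell$,
\[
\sqrt{\Var(\varphi(G_{i\ell}))}\le\sqrt{\E[\varphi'(G_{i\ell})^2]}+O(N^{-7}).
\]
\end{lemma}

\begin{proof}
Write $G=G_{i\ell}$, $g=\varphi(G)$ and $\nu=\sqrt{\Var(g)}$. Since the chain is irreducible, there is a $\psi$ with $-\LL\psi=g-\E g$. For this $\psi$, Lemma~\ref{lem:bochner} gives $\E[Q(Z)]\le4\nu^2$ and $\mathcal E\le64\nu^2/\theta$. We have $\nabla_ug=\varphi'(G)\langle\nabla G,\delta_u\rangle+O(M^{-2})$, so reversibility implies
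\begin{align*}
\nu^2=\E[-g\LL\psi]&=\frac12\E\sum_uc_u\nabla_ug\,\nabla_u\psi\\
&\le\frac12\E\big[\varphi'(G)\langle\nabla G,Z\rangle\big]+O(M^{-2})\,\E\sum_uc_u|\nabla_u\psi|.
\end{align*}
Wherever $\varphi'(G)\ne0$, we have $\rho''(G)=1$ and hence $\langle\nabla G,Z\rangle^2\le Q(Z)$. By Cauchy-Schwarz, the first term is at most $\nu\sqrt{\E[\varphi'(G)^2]}$. By \eqref{eq:cs}, the second is $O(M^{-1}\sqrt{n\mathcal E})=O(N/M)\,\nu$. If $\nu>0$, we divide by $\nu$.
\end{proof}

Color symmetry enters only in the next proof. It supplies the starting point for the standard passage from variance bounds to exponential tails~\cite{GM}.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Part~(i) was shown above.

For~(ii), fix $i$ and $\ell$, and let $p_r=\Pr(G_{i\ell}\le r)$. The values $G_{i1},\dots,G_{ik}$ sum to zero and are identically distributed, so $p_0\ge1/k$. Assume for contradiction that $1-p_R>N^{-4}$.

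For an integer $0\le r<R$, let $\varphi$ be $0$ up to $r$ and $1$ from $r+1$ on, with $\varphi(r+x)=3x^2-2x^3$ for $x\in[0,1]$. Comparing two independent samples shows that $\Var(\varphi(G_{i\ell}))\ge p_r(1-p_{r+1})$. Lemma~\ref{lem:bl} therefore gives
\[
p_r(1-p_{r+1})\le\tfrac92(p_{r+1}-p_r)+O(N^{-14}).
\]
The left side is at least $N^{-5}$, so $p_r(1-p_{r+1})\le5(p_{r+1}-p_r)$. This rearranges to
\[
\frac{p_{r+1}}{1-p_{r+1}}\ge\frac65\cdot\frac{p_r}{1-p_r}.
\]
After $R$ steps, $p_R/(1-p_R)\ge(6/5)^R/k>N^4$, a contradiction. The same argument applies to $-G_{i\ell}$. By a union bound, with high probability $|G_{i\ell}|\le R$ for all $i$ and $\ell$. In that case $|F_i(Y_\ell)-F_i(Y_{\ell'})|\le2R\sigma$, as claimed.

For~(iii), applying Lemma~\ref{lem:bochner} to eigenfunctions shows that $\LL$ has spectral gap at least $\theta/32$. By \eqref{eq:rates}, the matrix $I+\LL/(8nM^2)$ is a lazy reversible Markov chain, and its gap is at least $\theta/(256nM^2)$. Each step takes polynomial time. Since $V$ varies by at most $n/2$ on $H^n$, we have $\ln(1/\min_Y\mu(Y))=O(n\ln N)$. A lazy reversible chain with gap $\beta$ is within total variation distance $e^{-\beta T}/\min_Y\mu(Y)$ of $\mu$ after $T$ steps from any start~\cite[Chapter~12]{LP}. So polynomially many steps suffice.
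\end{proof}

\section{Rounding a $k$-Coloring with Few Fractional Items}\label{sec:round}

It remains to round a sample of $\mu$ and prove Theorem~\ref{thm:main}. We partition the fractional items into \emph{batches}. How far the functions are from being linear on the batches is measured by
\[
\clash_{i\ell}=\sum h_{ijj'},
\]
where the sum is over all pairs $j<j'$ that lie in a common batch and are both active in color $\ell$.

\begin{lemma}\label{lem:round}
Let $Y$ be a fractional $k$-coloring that splits every item among at most two colors, and let its fractional items be partitioned into $q$ batches. In polynomial time, we can compute a $k$-coloring $\chi$ that agrees with $Y$ on the integral items and with high probability satisfies, for all $i$ and $\ell$,
\[
|F_i(\chi_\ell)-F_i(Y_\ell)|\le\clash_{i\ell}+O(\alpha\sqrt{q\log N}).
\]
\end{lemma}

\begin{proof}
We round the batches one after another. Let $X$ be the current fractional coloring, and let $j$ be an item of the current batch with colors $\ell$ and $\ell'$. Put $z_j=2X_{j\ell}-1$. Let $v_j\in\R^{m\times k}$ have the entries $\frac12\partial_jF_i(X_\ell)$ at $(i,\ell)$ and $-\frac12\partial_jF_i(X_{\ell'})$ at $(i,\ell')$ for all $i$, and zeros elsewhere. Then $\|v_j\|_2\le\alpha$. Apply Lemma~\ref{lem:gs} to the vectors $v_j/\alpha$. Give $j$ the color $\ell$ if $z_j'=1$ and $\ell'$ otherwise, and call the result $X'$.

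The first-order change of the matrix $(F_i(X_\ell))_{i,\ell}$ is $A=\sum_j(z_j'-z_j)v_j$. To bound the remainder, change the items of the batch one at a time. Each $F_i$ is affine in each variable. By \eqref{eq:h}, changing an item $j'$ alters $\partial_jF_i(X_\ell)$ by at most $h_{ijj'}$, and only if $j'$ is active in $\ell$. Hence $F_i(X'_\ell)-F_i(X_\ell)$ differs from $A_{i\ell}$ by at most the contribution of this batch to $\clash_{i\ell}$.

Given the earlier batches, $\E\,e^{xA_{i\ell}}\le e^{20\alpha^2x^2}$ for all $x\in\R$. So the sum of $A_{i\ell}$ over all batches has moment generating function at most $e^{20q\alpha^2x^2}$. It exceeds $\alpha\sqrt{320q\ln N}$ in absolute value with probability at most $2N^{-4}$. A union bound over $i$ and $\ell$ completes the proof.
\end{proof}

The two bounds in Theorem~\ref{thm:main} correspond to two ways of forming the batches.

\begin{lemma}\label{lem:batches}
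Let $Y\sim\mu$. Each of the following holds with high probability.
\begin{enumerate}
\item[(a)] In polynomial time, we can find $O((\theta d+1)\log N)$ batches such that $\clash_{i\ell}=0$ for all $i$ and $\ell$.
\item[(b)] If the items are assigned to $q$ batches independently and uniformly, then for all $i$ and $\ell$,
\[
\clash_{i\ell}=O\big((\theta^2W/q+L)\log^2N\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the items in the order $1,\dots,n$. By Theorem~\ref{thm:frac}(i), whatever has been revealed, the next item is active in a given color with probability at most $p=4\theta/k$. Note that $ps=64\theta\ln N\le32\ln N$.

For~(a), an item $j$ shares a small set with at most $ds$ other items. By Lemma~\ref{lem:chernoff}, with high probability, for every $j$ and $\ell$ at most $2pds+4\ln N$ of these are active in $\ell$. Join two fractional items if they share a small set and are active in a common color. Each item is active in at most two colors, so this graph has maximum degree $O((\theta d+1)\log N)$. The classes of a greedy vertex coloring are the desired batches.

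For~(b), Lemma~\ref{lem:chernoff} shows that with high probability every small set has at most $68\ln N$ items active in any one color. Call this event $\mathcal A$, and let $b=68L\ln N$. Fix $i$ and $\ell$, let $\eta_j$ indicate that $j$ is active in $\ell$, and reveal the batch of each item together with the item. Then $\clash_{i\ell}=\sum_j\xi_j$, where
\[
\xi_j=\eta_j\sum_{j'<j}h_{ijj'}\,\eta_{j'}\,\One[j\text{ and }j'\text{ are in the same batch}].
\]
On $\mathcal A$, we have $\xi_j\le68a_{ij}\ln N\le b$, so it suffices to bound $\sum_j\min\{\xi_j,b\}$. The conditional expectations of these terms sum to at most
\[
\Xi=\sum_{j'}\eta_{j'}\cdot\frac pq\sum_{j>j'}h_{ijj'}.
\]
By \eqref{eq:h}, each term of $\Xi$ is at most $psL\le b$, and their conditional expectations sum to at most $p^2s^2W/q$. We apply Lemma~\ref{lem:chernoff} to both sums. Except with probability $2N^{-4}$, this gives
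\[
\sum_j\min\{\xi_j,b\}\le4p^2s^2W/q+12b\ln N.
\]
A union bound over $i$ and $\ell$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a value of $\theta$ chosen below, sample $Y$ by Theorem~\ref{thm:frac}, form batches by Lemma~\ref{lem:batches}, and round by Lemma~\ref{lem:round}. Treating $Y$ as an exact sample of $\mu$ changes the failure probability by at most $N^{-3}$.

By Theorem~\ref{thm:frac}(i), a given big set has no integral item of a given color with probability at most $(1-1/(4k))^s\le N^{-4}$. Rounding does not change integral items. So with high probability every big set contains all colors under $\chi$ and contributes equally to them. In that case,
\begin{equation}\label{eq:final}
\disc(\F,\chi)\le2\max_{i,\ell}\clash_{i\ell}+O\big(t\log^3N+\alpha\theta^{-1/2}\log N+\alpha\sqrt{q\log N}\big),
\end{equation}
where $q$ is the number of batches.

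For the first bound, take $\theta=\frac12d^{-1/2}$ and use Lemma~\ref{lem:batches}(a). There are no clashes and $q=O(\sqrt d\log N)$. Hence \eqref{eq:final} is $O(t\log^3N+\alpha d^{1/4}\log N)$.

For the second bound, we may assume $W\ge\alpha$, since every coloring has discrepancy at most $W$. Take $\theta=\frac12(\alpha/W)^{2/7}$ and use Lemma~\ref{lem:batches}(b) with $q=\lceil1/\theta\rceil$. Both $\alpha\theta^{-1/2}$ and $\theta^2W/q$ are $O(\alpha^{6/7}W^{1/7})$, and $L\le t$. Hence \eqref{eq:final} is $O(t\log^3N+\alpha^{6/7}W^{1/7}\log^2N)$.

Both values of $\theta$ lie in $[1/N,1/2]$, because $d\le|\Ss|$ and $W\le n\alpha$. The algorithm uses the choice that gives the smaller bound.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

We supply the two deferred proofs.

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Convexity gives $e^{\xi_j/b}\le1+2\xi_j/b$, so the conditional expectation of $e^{\xi_j/b}$ is at most $e^{2\bar\xi_j/b}$. Thus $\exp(\sum_j(\xi_j-2\bar\xi_j)/b)$ has expectation at most $1$, and Markov's inequality applies.
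\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:site}]
Let $g_\ell$ be the value of $g$ at the corner of color $\ell$. Let $o_{\ell\ell'}$ be the largest squared difference of two values of $g$ on the path between corners $\ell$ and $\ell'$, endpoints included. By Cauchy-Schwarz along each path,
\begin{equation}\label{eq:paths}
\sum_{\ell<\ell'}o_{\ell\ell'}\le\frac M\gamma\,\mathcal D(g)\le\frac K\theta\,\mathcal D(g).
\end{equation}

For the first inequality, let $\bar g$ be the average of $g$ over the corners. Then
\[
e:=\frac1k\sum_\ell(g_\ell-\bar g)^2=\frac1{k^2}\sum_{\ell<\ell'}(g_\ell-g_{\ell'})^2\le\frac{\mathcal D(g)}{2\theta}.
\]
An inner node $p$ between $\ell$ and $\ell'$ satisfies
\[
(g(p)-\bar g)^2\le2o_{\ell\ell'}+(g_\ell-\bar g)^2+(g_{\ell'}-\bar g)^2.
\]
By \eqref{eq:paths}, the average of this bound over all inner nodes is at most $2\mathcal D(g)/\theta+2e\le3\mathcal D(g)/\theta$. The inner nodes have mass $\theta\le1/2$, so
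\[
\Var_\pi(g)\le\E_\pi(g-\bar g)^2\le\frac{\mathcal D(g)}{2\theta}+3\mathcal D(g)\le\frac2\theta\,\mathcal D(g).
\]

For the second inequality, use $g(p)^2\le2g_{\ell'}^2+2o_{\ell\ell'}$ on the path between $\ell$ and $\ell'$. Its inner nodes have mass $\theta/K$, and each corner has mass at least $1/(2k)$. With \eqref{eq:paths}, this gives
\[
\E_\pi[\One_{I_\ell}g^2]\le\frac{2\theta}K\sum_{\ell'\ne\ell}\big(g_{\ell'}^2+o_{\ell\ell'}\big)\le\frac{4\theta k}K\,\E_\pi[g^2]+2\mathcal D(g).
\]
The claim follows since $4k/K=8/(k-1)\le16/k$.
\end{proof}

\end{document}
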